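\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfc}{\mathbf{c}}
\newcommand{\bfd}{\mathbf{d}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfg}{\mathbf{g}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Trop}{\operatorname{Trop}}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\title{Some Consequences of the Laurent Phenomenon}
\author{Claude}
\date{Autonomous unpublished manuscript}

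\begin{document}
\maketitle

\begin{abstract}
Rupel and Stella used categorification to settle a list of conjectures on the $\bfd$-vectors, $\bfg$-vectors, $F$-polynomials, and exchange graphs of acyclic skew-symmetrizable cluster algebras. We derive the whole list from the Laurent phenomenon, without representation theory, scattering diagrams, or Laurent positivity. The argument includes a short proof of the sign-coherence of $\bfc$-vectors.

\medskip\noindent
\emph{Key words:} acyclic cluster algebras; Laurent phenomenon; sign-coherence

\noindent
\emph{Mathematics Subject Classification:} 13F60
\end{abstract}

\section{Introduction}

The structural conjectures of Fomin and Zelevinsky \cite{FZ03,FZ4} have mostly been approached through two large theories. One is categorification by quiver representations \cite{BMRRT,CK,DWZ}, which was carried over to acyclic skew-symmetrizable matrices by Demonet \cite{Demonet} and Rupel \cite{Rupel1,Rupel2}. The other is the theory of scattering diagrams of Gross, Hacking, Keel, and Kontsevich \cite{GHKK}.

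Rupel and Stella \cite{RupelStella} obtained Theorem~\ref{thm:main} below from the first theory. Their proof uses quantum cluster characters of valued quivers, tilting theory, Demonet's results on $\bfg$-vectors, and the cluster category arguments of Caldero and Keller \cite{CK}. Cao and Li \cite{CaoLi} later proved part of the theorem for all skew-symmetrizable matrices, namely the statements on signs and zeros of $\bfd$-vectors and on seeds containing given variables. They use scattering diagrams and Laurent positivity. According to the recent account in \cite{BN}, even the sign-coherence of $\bfc$-vectors has been proved only with machinery of this kind.

This note replaces that machinery by one observation. If a cluster variable is expanded in some cluster, then the coefficient of a negative power of $x_k$ is divisible by the exchange binomial of $x_k$, and this remains true when principal coefficients are set to zero. Setting all of them to zero proves sign-coherence. Setting only some of them to zero shows that the seeds containing given variables are connected. The statements on $\bfd$-vectors then follow by mutating the initial seed at sinks.

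We quote only the Laurent phenomenon, the basic formulas listed at the start of Section~\ref{sec:spec}, and, for the connectedness of the acyclic seeds, the Perron--Frobenius theorem. Ideas taken from earlier work are credited where they appear.

\begin{Theorem}[{\cite[Theorem 1]{RupelStella}}]\label{thm:main}
A skew-symmetrizable cluster algebra with acyclic initial exchange matrix and arbitrary coefficients satisfies {\rm\cite[Conjecture 4.14(3),(4)]{FZ03}}, {\rm\cite[Conjectures 6.11, 7.4(1),(2), 7.5, 7.6, 7.17]{FZ4}}, {\rm\cite[Conjectures 3.10, 3.21]{RSp}}, and {\rm\cite[Conjectures 2.7, 2.8, 2.9]{RSt}}.
\end{Theorem}

Each conjecture is spelled out in Section~\ref{sec:conj}, at the point where it is proved.

\section{Principal coefficients and their specializations}\label{sec:spec}

We follow the conventions of \cite{FZ4}. In this section $B=(b_{ij})$ is any $n\times n$ skew-symmetrizable integer matrix, and $\Delta$ is a positive diagonal matrix with $\Delta B$ skew-symmetric. The seeds $(\bfx_t,\bfy_t,B_t)$ are indexed by the vertices of the $n$-regular tree $\TT_n$, with $(\bfx,\bfy,B)$ at $t_0$. Write $\mu_kt$ for the neighbor of $t$ in direction $k$, write $\bfb_{k;t}$ and $\bfb_k$ for the $k$-th columns of $B_t$ and $B$, and let $\bfe_1,\dots,\bfe_n$ be the standard basis of $\ZZ^n$. Inequalities and the operation $[a]_+=\max(a,0)$ apply entrywise. A vector is \emph{sign-coherent} if it is $\ge0$ or $\le0$.

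Relative to an initial vertex $s$, the variable $x_{j;t}$ has an $F$-polynomial $F^s_{j;t}$, a $\bfg$-vector $\bfg^s_{j;t}$, and a denominator vector $\bfd^s_{j;t}$, while $y_{j;t}$ has a $\bfc$-vector $\bfc^s_{j;t}$. These vectors are the columns of matrices $G^s_t$, $D^s_t$, $C^s_t$. The vector $\bff^s_{j;t}$ lists the degrees of $F^s_{j;t}$ in its $n$ variables. We omit the superscript when $s=t_0$, and the subscripts when the variable is understood. Since $t_0$ is arbitrary, what we prove for it holds for every initial vertex. We use the following facts.
\begin{itemize}\itemsep=0pt
\item[(L)] With principal coefficients at $t_0$, every cluster variable lies in $\ZZ[y_1,\dots,y_n][\bfx_t^{\pm1}]$ for every $t$. This is the Laurent phenomenon \cite{FZ1} in the form of \cite[Proposition 11.2]{FZ2} and \cite[Theorem 3.3.6]{FWZ}.
\item[(S)] Put $\hat y_{j;s}=y_{j;s}\bfx_s^{\bfb_{j;s}}$. For coefficients in any semifield $\PP$,
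\[
x_{j;t}=\bfx_s^{\bfg^s_{j;t}}\frac{F^s_{j;t}(\hat\bfy_s)}{F^s_{j;t}|_\PP(\bfy_s)},\qquad
y_{j;t}=\bfy_s^{\bfc^s_{j;t}}\prod_iF^s_{i;t}|_\PP(\bfy_s)^{b_{ij;t}},\qquad
G^s_tB_t=B_sC^s_t .
\]
For principal coefficients at $s$, the denominator in the first formula is $1$. See \cite[Corollary 6.3, Proposition 3.13, (6.14), and Proposition 5.2]{FZ4}.
\item[(D)] Denominator vectors do not depend on the coefficients \cite[(7.6)--(7.7)]{FZ4}. Mutating the initial seed in direction $k$ changes only their $k$-th entries \cite[Proposition 2.5]{RSt}.
\end{itemize}

We also use two standard constructions. Replacing each $(\bfy_t,B_t)$ by $(\bfy_t^{-1},-B_t)$ gives the \emph{opposite pattern}, which has the same cluster variables. We denote its data by $\check F$, $\check\bfg$, $\check G$.

The \emph{principal extension} $\widehat B=\left[\begin{smallmatrix}B&-I\\ I&0\end{smallmatrix}\right]$ (see, e.g., \cite{FG}) is skew-symmetrizable and invertible, and it is acyclic if $B$ is. We mutate it only in directions $1,\dots,n$. Setting $x_{n+1}=\dots=x_{2n}=1$ then recovers the exchange relations of $B$, so $B$ and $\widehat B$ have the same polynomials $F^s_{j;t}$ for $j\le n$. Taking trivial coefficients and $x_{n+i}=y_i$ instead gives the cluster variables of $B$ with principal coefficients at $t_0$. Hence, relative to $t_0$, the $\bfd$-vectors for $\widehat B$ begin with those for $B$, and by (S) the $\bfg$-vectors for $\widehat B$ are those for $B$ padded with zeros.

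Unless stated otherwise, this section uses principal coefficients at $t_0$. The exchange relations are then
\[
x_{k;t}\,x_{k;\mu_kt}=P_{k;t}:=\bfy^{[\bfc_{k;t}]_+}\bfx_t^{[\bfb_{k;t}]_+}+\bfy^{[-\bfc_{k;t}]_+}\bfx_t^{[-\bfb_{k;t}]_+}.
\]
Given $J\subseteq[1,n]$, let $z\mapsto\bar z$ be the \emph{specialization} that sets $y_i=0$ for all $i\notin J$. It is a ring homomorphism on the localization of $\ZZ[\bfy][\bfx^{\pm1}]$ at the prime ideal generated by these $y_i$. The next lemma specializes a divisibility property familiar from \cite[Section 4]{BFZ}.

\begin{Lemma}\label{lem:key}
Suppose that $\bar x_{1;t},\dots,\bar x_{n;t}$ are algebraically independent over $\ZZ[y_j:j\in J]$, and that some cluster variable $z$ satisfies $\bar z=\bar\bfx_t^{\bfa}$ with $a_k<0$. Then exactly one of the two terms of $P_{k;t}$ has nonzero specialization.
\end{Lemma}

\begin{proof}
Let $P=P_{k;t}$ and $R=\ZZ[\bfy][x_{i;t}^{\pm1}:i\ne k]$. By (L) at $t$,
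\[
z=\sum_m p_m\,x_{k;t}^m=\sum_m p_mP^m\,x_{k;\mu_kt}^{-m}\qquad\text{with } p_m\in R.
\]
By (L) at $\mu_kt$, each $p_mP^m$ lies in $R$. So $P$ divides $p_{a_k}$ in $R$. By algebraic independence, $\bar R$ is a Laurent polynomial ring over $\ZZ[y_j:j\in J]$, and comparing coefficients in $\bar z=\sum_m\bar p_m\bar x_{k;t}^m$ gives $\bar p_{a_k}=\prod_{i\ne k}\bar x_{i;t}^{a_i}$. Hence $\bar P$ is a unit of $\bar R$. Neither zero nor a sum of two monomials with coefficient $1$ is a unit.
\end{proof}

For $J=[1,n]$ both terms survive. Thus \emph{a cluster variable that is a Laurent monomial in some cluster has non-negative exponents}. The case $J=\varnothing$ gives the following theorem, known from \cite{DWZ,GHKK,NZ}. Nakanishi and Zelevinsky \cite{NZ} deduced the duality in (b) from sign-coherence. Lemma~\ref{lem:key} supplies the opposite implication, so the two can be proved together by induction.

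\begin{Theorem}\label{thm:sign}
The following hold for every $t$.
\begin{enumerate}\itemsep=0pt
\item[$(a)$] Each $F_{j;t}$ has constant term $1$; equivalently, $x_{j;t}|_{\bfy=0}=\bfx^{\bfg_{j;t}}$.
\item[$(b)$] The matrices $G_t$ and $C_t$ lie in $GL_n(\ZZ)$, and $G_t^{-1}=\Delta^{-1}C_t^T\Delta$.
\item[$(c)$] For each $k$ there is a sign $\varepsilon$ with $\varepsilon\bfc_{k;t}\ge0$. Moreover $G_{\mu_kt}=G_tM$, where $M=M^{-1}$ is the identity matrix with its $k$-th column replaced by $-\bfe_k+[-\varepsilon\bfb_{k;t}]_+$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Parts (a) and (b) hold at $t_0$. Assuming them at $t$, we prove (c) at $t$, and (a) and (b) at $t'=\mu_kt$. Take $J=\varnothing$. The monomials $\bar x_{j;t}=\bfx^{\bfg_{j;t}}$ are algebraically independent, and the initial variables satisfy $\bar x_i=x_i=\bar\bfx_t^{G_t^{-1}\bfe_i}$.

Suppose that the $i$-th entry of $\bfc_{k;t}$ is negative. By (b), so is the $k$-th entry of $G_t^{-1}\bfe_i$. Lemma~\ref{lem:key} with $z=x_i$ shows that one term of $P_{k;t}$ is free of $\bfy$, and therefore $\bfc_{k;t}\le0$. So in every case the nonzero vector $\bfc_{k;t}$ has a sign $\varepsilon$.

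It follows that $\bar P_{k;t}=\bar\bfx_t^{[-\varepsilon\bfb_{k;t}]_+}$, so $\bar x_{k;t'}=\bfx^{G_tM\bfe_k}$. This gives (a) at $t'$ and $G_{t'}=G_tM$. Matrix mutation now reads $\bfc_{k;t'}=-\bfc_{k;t}$ and $\bfc_{j;t'}=\bfc_{j;t}+[\varepsilon b_{kj;t}]_+\bfc_{k;t}$ for $j\ne k$. Since $\Delta B_t$ is skew-symmetric, this says $C_{t'}=C_t\Delta^{-1}M^T\Delta$, and (b) at $t'$ follows.
\end{proof}

For general $J$, let $\TT_J$ be the set of vertices reached from $t_0$ by mutations in directions from $J$. The next theorem is a form of the ``enough $g$-pairs property'', which Cao and Li \cite{CaoLi} deduced from a theorem of Muller on scattering diagrams \cite{Muller}. Compare also the freezing operators of Qin \cite{Qin}.

\begin{Theorem}\label{thm:spec}
For every $J$ and $t$ there are a vertex $s\in\TT_J$ and an integer matrix $A$ with $\bar x_{j;t}=\bfx_s^{A\bfe_j}$ for all $j$. Moreover $A=G_s^{-1}G_t$, and the rows of $A$ indexed by $J$ are non-negative.
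\end{Theorem}

\begin{proof}
For $s\in\TT_J$ and $j\in J$, matrix mutation shows that $\bfc_{j;s}$ is supported on $J$. So $\bar\bfx_s=\bfx_s$, and both terms of $P_{j;s}$ survive specialization. The second assertion therefore follows from the first: setting $\bfy=0$ gives $G_t=G_sA$, and Lemma~\ref{lem:key} at $s$ gives the non-negativity. In particular $A\in GL_n(\ZZ)$, so Lemma~\ref{lem:key} is available at $t$ as well.

The first assertion holds at $t_0$. Assume it at $t$, and let $t'=\mu_kt$ and $\bfc=\bfc_{k;t}$. If $\bfc$ is not supported on $J$, then by sign-coherence $\bar P_{k;t}$ is a monomial in $\bar\bfx_t$, and the same $s$ works for $t'$.

Suppose that $\bfc$ is supported on $J$, so that both terms of $P_{k;t}$ survive. Since $\bar x_{i;s}=\bar\bfx_t^{A^{-1}\bfe_i}$ for all $i$, Lemma~\ref{lem:key} shows that row $k$ of $A^{-1}$ is non-negative. By Theorem~\ref{thm:sign}(b),
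\[
A^{-1}=\Delta^{-1}(C_s^{-1}C_t)^T\Delta ,
\]
so this row has the same signs as $C_s^{-1}\bfc$. It is supported on $J$, because $C_s$ preserves the span of the $\bfe_j$ with $j\in J$. Thus
\[
\bfe_k^T=\sum_{j\in J}(A^{-1})_{kj}\cdot(\text{row $j$ of $A$})
\]
is a non-negative integer combination of nonzero non-negative integer vectors. So only one $j$ contributes, and row $j$ of $A$ is $\bfe_k^T$. Then $C_s^{-1}\bfc$ is a positive multiple of $\bfe_j$ and a column of a matrix in $GL_n(\ZZ)$, whence $\bfc=\bfc_{j;s}$. By (S), $G_t\bfb_{k;t}=B\bfc=G_s\bfb_{j;s}$, that is, $A\bfb_{k;t}=\bfb_{j;s}$. Consequently the two terms of $\bar P_{k;t}$ have the same ratio as those of $P_{j;s}$, and
\[
\bar P_{k;t}/P_{j;s}=\bar\bfx_t^{[-\bfb_{k;t}]_+}/\bfx_s^{[-\bfb_{j;s}]_+}.
\]
Since row $j$ of $A$ is $\bfe_k^T$, the elements $\bar x_{k;t}/x_{j;s}$ and $\bar x_{l;t}$ for $l\ne k$ are Laurent monomials in the $x_{i;s}$ with $i\ne j$. The same is then true of $\bar P_{k;t}/P_{j;s}$, and hence of $\bar x_{k;t'}/x_{j;\mu_js}$. So $\mu_js$ works for $t'$.
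\end{proof}

The next formulas are known consequences of sign-coherence; see \cite[Propositions 5.3 and 6.8]{FZ4} and \cite{NZ}, on which the proofs are modeled.

\begin{Proposition}\label{prop:g}
Fix a variable $z=x_{j;t}$.
\begin{enumerate}\itemsep=0pt
\item[$(a)$] Its $\bfg$-vectors $\bfg$ and $\bfg'$ relative to $t_0$ and $\mu_kt_0$ satisfy
\begin{equation}\label{eq:gmut}
g'_k=-g_k,\qquad g'_i=g_i+[b_{ik}]_+[g_k]_+-[-b_{ik}]_+[-g_k]_+\quad(i\ne k).
\end{equation}
\item[$(b)$] We have $\check\bfg=\bfg+B\bff$.
\item[$(c)$] For all $s$ and $t$ we have $\check G^t_sG^s_t=I$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(a) Take $J=\{k\}$ and mark the data at $\mu_kt_0$ with primes, so that $x'_k=\bfx^{-\bfe_k+[-\bfb_k]_+}(1+\hat y_k)$. By Theorem~\ref{thm:spec}, $\bar z$ is a Laurent monomial in $\bfx$ or in $\bfx'$ whose $k$-th exponent is non-negative. Hence $F(0,\dots,y_k,\dots,0)=(1+y_k)^{[-g_k]_+}$. By symmetry the same holds for $F'$ and $g'_k$.

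By (S), $z=\bfy^{\bfm}(\bfx')^{\bfg'}F'(\hat\bfy')$ for some $\bfm\in\ZZ^n$. Here $\hat y'_k=\hat y_k^{-1}$, while the other $\hat y'_i$ specialize to $0$. Both $z$ and $\bfy^{-\bfm}z$ thus have nonzero specializations, so $\bfy^\bfm$ is a power of $y_k$ and
\[
\bfx^\bfg(1+\hat y_k)^{[-g_k]_+}=y_k^{m_k}(\bfx')^{\bfg'}(1+\hat y_k^{-1})^{[-g'_k]_+}.
\]
Comparing the terms of lowest order in $y_k$ gives $\bfg=\bfg'+g'_k([-\bfb_k]_+-2\bfe_k)-[-g'_k]_+\bfb_k$, which is equivalent to \eqref{eq:gmut}.

(b) Applying (S) to the pattern and to its opposite gives $\bfx^\bfg F(\hat\bfy)=\bfy^\bfm\bfx^{\check\bfg}\check F(\hat\bfy^{-1})$ for some $\bfm\in\ZZ^n$. Since $\check F(0)=1$, the right side contains the term $\bfy^\bfm\bfx^{\check\bfg}$, and all its $\bfy$-exponents are $\le\bfm$. So $\bfm=\bff$, and this term equals $\bfx^\bfg\hat\bfy^\bff$.

(c) This is clear for $t=s$. Assume it for $t$, let $t'=\mu_kt$, and write $G^s_{t'}=G^s_tM$ as in Theorem~\ref{thm:sign}(c). By Theorem~\ref{thm:sign}(b), row $k$ of $\check G^t_s=(G^s_t)^{-1}$ has sign $\varepsilon$. So \eqref{eq:gmut} for the matrix $-B_t$ reads $\check G^{t'}_s=M\check G^t_s$. As $M^2=I$, the identity holds for $t'$.
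\end{proof}

By (c) and Theorem~\ref{thm:sign} for the opposite pattern, the rows of every $G^s_t$ are sign-coherent. So \eqref{eq:gmut} also holds for the $\bfg$-vector $G_t\bfa$ of a cluster monomial $\bfx_t^\bfa$. We can now recover the fact that $\bfg$-vectors determine cluster monomials \cite{Demonet,DWZ,GHKK}.

\begin{Proposition}\label{prop:inj}
Suppose that $G_t\bfa=G_s\bfa'$ with $\bfa,\bfa'\in\ZZ^n_{\ge0}$. Whenever $a_j>0$, we have $F^s_{j;t}=1$ and $\bfg^s_{j;t}=\bfe_i$ for some $i$. For every choice of coefficients, the monomials $\bfx_t^\bfa$ and $\bfx_s^{\bfa'}$ have the same factors with the same multiplicities.
\end{Proposition}

\begin{proof}
Moving the initial vertex to $s$ and to $t$ by \eqref{eq:gmut} gives $G^s_t\bfa=\bfa'$ and $G^t_s\bfa'=\bfa$. By Proposition~\ref{prop:g}(c), the second equation means $\check G^s_t\bfa=\bfa'$. Subtracting the first and using Proposition~\ref{prop:g}(b), we get
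\[
B_s\sum_ja_j\bff^s_{j;t}=0 .
\]
The same argument applies to $\widehat B$, with $\bfa$ and $\bfa'$ padded by zeros. The matrix $\widehat B_s$ is invertible by the last formula of (S). Hence $F^s_{j;t}=1$ whenever $a_j>0$. By symmetry $F^t_{i;s}=1$ whenever $a'_i>0$.

By (S), each factor of either monomial is therefore a Laurent monomial in the other cluster, and its exponents are non-negative by Lemma~\ref{lem:key}. Let $a_j>0$. Since $G^s_t\bfa=\bfa'$, the variable $x_{j;t}$ is a product of variables $x_{i;s}$ with $a'_i>0$. Each of these is in turn a nonempty product of elements of $\bfx_t$. So the first product has a single factor, that is, $\bfg^s_{j;t}=\bfe_i$. The last assertion follows from (S) and $G^s_t\bfa=\bfa'$.
\end{proof}

As in \cite{CaoLi}, Theorem~\ref{thm:spec} now lets us avoid mutating shared variables.

\begin{Corollary}\label{cor:freeze}
Suppose that $\bfe_i$ is a column of $G_t$ for every $i\notin J$. Then there is $s\in\TT_J$ such that, for every choice of coefficients, the seeds at $s$ and $t$ agree up to relabeling.
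\end{Corollary}

\begin{proof}
Take $s$ and $A=G_s^{-1}G_t$ from Theorem~\ref{thm:spec}. The rows of $A$ indexed by $J$ are non-negative. For $i\notin J$ we have $G_s\bfe_i=\bfe_i$, so $\bfe_i$ is a column of $A$. Choose $\bfa$ with all entries positive, and large in the positions of these columns. Then $A\bfa\ge0$ and $G_t\bfa=G_s(A\bfa)$. By Proposition~\ref{prop:inj}, all $F^s_{j;t}$ equal $1$ and $G^s_t$ is a permutation matrix $\Pi$. By Theorem~\ref{thm:sign}(b), $C^s_t=\Delta^{-1}\Pi\Delta$ lies in $GL_n(\ZZ)$, so it also equals $\Pi$. The three formulas of (S) now say that the two seeds differ by $\Pi$.
\end{proof}

\section{Deriving the conjectures}\label{sec:conj}

From now on the coefficients are arbitrary and $B$ is \emph{acyclic}: the quiver with an arrow $i\to j$ whenever $b_{ij}<0$ has no oriented cycle. A vertex $k$ is a sink when row $k$ of $B$ is non-negative, and a source when column $k$ is. Mutation at such a vertex only reverses the arrows incident to it, so it preserves acyclicity. Let
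\[
E=I-[-B]_+,\qquad \check E=I-[B]_+
\]
be the Euler matrices of $B$ and $-B$. Everything below applies with any acyclic seed as the initial one.

\begin{Proposition}\label{prop:d}
The vectors attached to any $x_{j;t}$ satisfy
\begin{equation}\label{eq:gd}
\bfg=-\bfd+[-B]_+[\bfd]_+,\qquad \check\bfg=-\bfd+[B]_+[\bfd]_+,\qquad \bff=[\bfd]_+ .
\end{equation}
\end{Proposition}

\begin{proof}
Number the vertices so that $b_{ik}\le0$ for $i<k$, and mutate the initial seed in directions $n,n-1,\dots,1$. Let $r$ be the vertex of $\TT_n$ reached just before the mutation at $k$. Then $k$ is a sink of $B_r$, so no $\hat y_{i;r}$ involves a negative power of $x_{k;r}$. With principal coefficients at $r$, our variable is $\bfx_r^{\bfg^r}F^r(\hat\bfy_r)$, and $F^r(0)=1$. Hence $g^r_k=-d^r_k$, which equals $-d_k$ by (D).

By \eqref{eq:gmut}, the mutation at $k$ therefore subtracts $[-b_{ik}]_+[d_k]_+$ from the $i$-th entry of the $\bfg$-vector for each $i<k$. By the time $i$ is to be mutated, that entry has become $-d_i$. Thus
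\[
-d_i=g_i-\sum_{k>i}[-b_{ik}]_+[d_k]_+ ,
\]
which is the first formula. The second is the first for $-B$. By Proposition~\ref{prop:g}(b), their difference is $B\bff=B[\bfd]_+$. This identity also holds for the acyclic matrix $\widehat B$, and its last $n$ rows then read $\bff=[\bfd]_+$.
\end{proof}

If $x_{j;t}=x_{i;s}$ for one choice of coefficients, then $\bfd_{j;t}=\bfd_{i;s}$, and so $\bfg_{j;t}=\bfg_{i;s}$. By Proposition~\ref{prop:inj}, the two variables are then equal for every choice. Thus equality of cluster variables is independent of the coefficients. In particular Corollary~\ref{cor:freeze} applies, with any initial vertex, whenever $\bfx_t$ contains the initial variables indexed by the complement of $J$.

\begin{Corollary}[{\cite[Conjecture 7.4]{FZ4}}]\label{cor:74}
Let $z\ne x_i$ be a cluster variable with denominator vector $\bfd$. Then $d_i\ge0$, with equality if and only if some cluster contains both $z$ and $x_i$. The number $d_i$ is the same for all initial clusters containing $x_i$.
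\end{Corollary}

\begin{proof}
We may use principal coefficients. Let $J=[1,n]\setminus\{i\}$. By Corollary~\ref{cor:freeze}, every cluster containing $x_i$ is, up to order, some $\bfx_s$ with $s\in\TT_J$. By (D), $d^s_i=d_i$. This proves the last assertion, and shows that $d_i=0$ if such a cluster contains $z$.

Now suppose that $d_i\le0$. Then $f_i=0$, so $z$ does not involve $y_i$. By Theorem~\ref{thm:spec}, $z=\bar z=\bfx_s^\bfa$ for some $s\in\TT_J$, and $\bfa\ge0$ by the remark after Lemma~\ref{lem:key}. By Proposition~\ref{prop:inj}, $z$ belongs to $\bfx_s$. This cluster also contains $x_i$, and hence $d_i=0$.
\end{proof}

Each column of $D_t$ is therefore non-negative or of the form $-\bfe_i$, so the columns are sign-coherent; this is \cite[Conjecture 2.9]{RSt}. Row $i$ of $D_t$ is $\le0$ if $x_i$ belongs to $\bfx_t$ and is $\ge0$ otherwise, so the rows are sign-coherent too; this is \cite[Conjecture 7.5]{FZ4}.

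\begin{Corollary}[{\cite[Conjecture 3.21]{RSp}, \cite[Conjectures 7.17 and 6.11]{FZ4}}]\label{cor:euler}
For a non-initial cluster variable we have $\bfg=-E\bfd$ and $\check\bfg=-\check E\bfd$. In the tropical semifield $\Trop(u_1,\dots,u_n)$,
\[
\bfu^{-\bfd}=F|_{\Trop}(u_1^{-1},\dots,u_n^{-1}),\qquad
\bfu^{\bfg}=\frac{F|_{\Trop}(u_1^{-1},\dots,u_n^{-1})}{F|_{\Trop}(\bfu^{\bfb_1},\dots,\bfu^{\bfb_n})}.
\]
\end{Corollary}

\begin{proof}
Since $\bfd\ge0$, the formulas \eqref{eq:gd} give the first two identities and $\bff=\bfd$. Newton polytopes add under multiplication, so a polynomial with a subtraction-free expression is evaluated tropically by taking the entrywise minimum of the exponent vectors that its monomials produce. Thus $F|_{\Trop}(u_1^{-1},\dots,u_n^{-1})=\bfu^{-\bff}$. Likewise the expansion $\bfx^\bfg F(\hat\bfy)$ gives $\bfu^{-\bfd}=\bfu^\bfg F|_{\Trop}(\bfu^{\bfb_1},\dots,\bfu^{\bfb_n})$, as in \cite[Proposition 7.16]{FZ4}.
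\end{proof}

\begin{Corollary}[{\cite[Conjecture 7.6]{FZ4}}]
A cluster monomial is determined by its denominator vector, and the columns of each $D_t$ form a basis of $\ZZ^n$.
\end{Corollary}

\begin{proof}
As the rows of $D_t$ are sign-coherent, $[D_t\bfa]_+=[D_t]_+\bfa$ for $\bfa\ge0$. So the first formula of \eqref{eq:gd} holds for cluster monomials, and Proposition~\ref{prop:inj} gives the first claim. For the same reason $[D_t]_+=\Theta D_t$ for a diagonal matrix $\Theta$ of zeros and ones. Then $G_t=([-B]_+\Theta-I)D_t$, and $\det G_t=\pm1$ forces $\det D_t=\pm1$.
\end{proof}

\begin{Corollary}[{\cite[Conjectures 2.8 and 2.7]{RSt}}]\label{cor:refl}
Let $k$ be a sink or a source. The denominator vectors $\bfd$ and $\bfd'$ of any cluster variable relative to $t_0$ and $\mu_kt_0$ agree outside position $k$, and
\[
d_k+d'_k=\sum_j|b_{kj}|\,[d_j]_+=\Big[\sum_j|b_{kj}|\,d_j\Big]_+ .
\]
\end{Corollary}

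\begin{proof}
The first claim is (D). Passing to the opposite pattern if necessary, let $k$ be a sink. Then \eqref{eq:gd} at $t_0$ and at $\mu_kt_0$ gives $g_k=-d_k$ and $g'_k=-d'_k+\sum_j|b_{kj}|[d_j]_+$. These add up to $0$ by \eqref{eq:gmut}. The last equality holds because $\bfd$ is sign-coherent.
\end{proof}

The remaining conjectures concern the exchange graph, whose vertices are the seeds up to relabeling.

\begin{Proposition}[{\cite[Conjecture 3.10]{RSp}, \cite[Conjecture 4.14(3)]{FZ03}}]
Any two seeds containing a given set of cluster variables are joined by a path of seeds that all contain this set.
\end{Proposition}

\begin{proof}
Apply Corollary~\ref{cor:freeze} with one of the two seeds as the initial seed, and with $J$ the set of positions of its variables outside the given set.
\end{proof}

For the last conjecture we use two forms of the Perron--Frobenius theorem; see \cite{Birkhoff} and \cite[Chapters 1 and 2]{BP}.
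\begin{itemize}\itemsep=0pt
\item[(P1)] Suppose a real matrix maps into itself a closed convex cone that has nonempty interior and contains no line. Then the cone contains an eigenvector whose eigenvalue is the spectral radius.
\item[(P2)] An irreducible non-negative matrix has only one non-negative eigenvector up to scaling.
\end{itemize}
Invariant cones of Coxeter transformations were used by de la Pe\~na and Takane \cite{PT}. The second step below imitates the Auslander--Reiten theory behind \cite[Corollary 4]{CK}: the monomial $w_r$ plays the role of the middle term of an almost split triangle.

\begin{Proposition}[{\cite[Conjecture 4.14(4)]{FZ03}}]
Any two acyclic seeds are joined by mutations at sinks and sources. In particular, the acyclic seeds form a connected subgraph of the exchange graph.
\end{Proposition}

\begin{proof}
Call two acyclic seeds \emph{related} if they are so joined. A mutation preserves the connected components of the quiver and affects only its own component, so we may assume that the quiver is connected.

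Let $r$ be an acyclic seed, with Euler matrices $E_r$ and $\check E_r$, and let $U$ be a set of vertices of its quiver that is closed under predecessors. Mutating once at each vertex of $U$, predecessors first, is a sequence of source mutations. Call the resulting seed $r_U$. By induction using Theorem~\ref{thm:sign}(b),(c), each step has $\varepsilon=1$ and merely negates one $\bfg$-vector. Thus
\begin{equation}\label{eq:diag}
\bfg^r_{i;r_U}=-\bfe_i\quad(i\in U),\qquad \bfg^r_{i;r_U}=\bfe_i\quad(i\notin U).
\end{equation}
Put $\tau r=r_{[1,n]}$, so that $B_{\tau r}=B_r$, and let $\Phi_r=-\check E_r^{-1}E_r$. By Corollary~\ref{cor:refl}, applied $n$ times, the denominator vectors $\bfd$ and $\bfd'$ of a cluster variable $z$ relative to $r$ and $\tau r$ satisfy
\[
\bfd+\bfd'=[-B_r]_+[\bfd]_++[B_r]_+[\bfd']_+ .
\]
Each of $\bfd$ and $\bfd'$ is non-negative or of the form $-\bfe_i$, and the equation shows that at least one is non-negative. Hence
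\begin{equation}\label{eq:tau}
\bfd'=\check E_r^{-1}\bfe_i\ \text{ if }z=x_{i;r},\qquad
\bfd=E_r^{-1}\bfe_i\ \text{ if }z=x_{i;\tau r},\qquad
\bfd'=\Phi_r\bfd\ \text{ otherwise}.
\end{equation}

Given two acyclic seeds, choose $s$ related to the first and $t$ related to the second so that $s$ and $t$ share as many cluster variables as possible.

\medskip\noindent
\emph{Step 1: $s$ and $t$ share a variable.} Suppose not. Then no seed related to $s$ shares a variable with a seed related to $t$. Put $X=D^s_t$ and $Y=D^t_s$. By \eqref{eq:tau},
\[
\Phi_s^mX=D^{\tau^ms}_t\ge0,\qquad \Phi_t^mY=D^{\tau^mt}_s\ge0\qquad(m\ge0).
\]
Corollary~\ref{cor:euler} turns the identities $\check G^t_sG^s_t=I=G^t_s\check G^s_t$ into
\[
\check E_tYE_sX=I=E_tY\check E_sX .
\]
So $X$, $Y$, and $L:=YE_s$ are invertible, with $LX=\check E_t^{-1}$ and $L\check E_s^{-1}=-\Phi_tY$. Multiplying the last equation on the right by $-E_s$ gives $L\Phi_s=\Phi_tL$. Therefore
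\begin{equation}\label{eq:L}
L\Phi_s^mX=\Phi_t^m\check E_t^{-1},\qquad L\Phi_s^m\check E_s^{-1}=-\Phi_t^{m+1}Y\le0\qquad(m\ge0).
\end{equation}

We claim that $\Phi_s^m\check E_s^{-1}=D^{\tau^{m+1}s}_s\ge0$ for all $m\ge0$. By \eqref{eq:tau}, this holds for $m=0$, and it passes from $m$ to $m+1$ unless some column of $\Phi_s^m\check E_s^{-1}$ is a column of $E_s^{-1}$. That cannot happen: $L$ sends the former to a vector $\le0$, and the latter to a column of $Y$, which is nonzero and $\ge0$. By symmetry, $\Phi_t^m\check E_t^{-1}\ge0$ as well.

Now consider the two closed convex cones
\[
K_\pm=\{\bfv\in\RR^n:\ \Phi_s^m\bfv\ge0\ \text{ and }\ \pm L\Phi_s^m\bfv\ge0\ \text{ for all }m\ge0\}.
\]
Both lie in the non-negative orthant and are mapped into themselves by $\Phi_s$. By \eqref{eq:L} and the claim, $K_+$ contains the columns of $X$, and $K_-$ contains those of $\check E_s^{-1}$. So both have nonempty interior. By (P1), each contains an eigenvector of $\Phi_s$ for its spectral radius $\rho>0$. The equation $\Phi_s\bfv=\rho\bfv$ can be written as
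\[
\big([-B_s]_++\rho[B_s]_+\big)\bfv=(1+\rho)\bfv ,
\]
and the matrix on the left is irreducible because the quiver is connected. By (P2), the two eigenvectors are positive multiples of each other. So $K_+\cap K_-$ contains a nonzero vector. This vector is killed by the invertible matrix $L$, a contradiction.

\medskip\noindent
\emph{Step 2: $s$ and $t$ are the same seed.} Let $\Sigma\ne\varnothing$ be the set of positions in $\bfx_s$ of the shared variables. By Corollary~\ref{cor:freeze}, after relabeling $t$ we may assume that it is reached from $s$ by mutations in directions outside $\Sigma$. We are done if $\Sigma=[1,n]$. Otherwise connectedness gives $k\in\Sigma$ and $l\notin\Sigma$ with $b_{lk;t}\ne0$. Passing to the opposite pattern if necessary, assume that $b_{lk;t}>0$. The variable $z=x_{l;t}$ is not in $\bfx_s$.

For $r\in\{s,t\}$, let $U=U(r)$ be the set of vertices having a nontrivial path to $k$ in the quiver of $r$. Then $b_{ik;r}\le0$ for $i\in U$ and $b_{ik;r}\ge0$ for $i\notin U$. By \eqref{eq:diag}, the cluster monomial
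\[
w_r=\prod_i x_{i;r_U}^{|b_{ik;r}|}
\]
has $\bfg$-vector $\bfb_{k;r}$ relative to $r$. Under a mutation in any direction other than $k$, the $k$-th column of the exchange matrix changes by exactly the rule \eqref{eq:gmut} for $\bfg$-vectors. So $w_s$ also has $\bfg$-vector $\bfb_{k;t}$ relative to $t$. By Proposition~\ref{prop:inj}, $w_s$ and $w_t$ have the same factors.

The variable $z$ is a factor of $w_t$, hence of $w_s$. As it is not in $\bfx_s$, its $\bfg$-vector relative to $s$ is $-\bfe_j$ for some $j$. By Corollary~\ref{cor:euler}, its denominator vector relative to $s$ is
\[
E_s^{-1}\bfe_j=\sum_{m\ge0}\big([-B_s]_+\big)^m\bfe_j .
\]
The support $V$ of this vector consists of $j$ and the vertices having a path to $j$, so it is closed under predecessors. It is disjoint from $\Sigma$ by Corollary~\ref{cor:74}, since $z$ lies in a cluster with all the shared variables. The seed $s_V$ therefore still contains the shared variables. By \eqref{eq:diag} and Proposition~\ref{prop:inj}, it contains $z$ too. Since $s_V$ is related to $s$, this contradicts the choice of $s$ and $t$.
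\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{thebibliography}{99}\small\itemsep=0pt

\bibitem{BFZ} Berenstein A., Fomin S., Zelevinsky A., Cluster algebras III. Upper bounds and double Bruhat cells, \emph{Duke Math. J.} \textbf{126} (2005), 1--52.

\bibitem{BP} Berman A., Plemmons R.J., \emph{Nonnegative matrices in the mathematical sciences}, SIAM, Philadelphia, 1994.

\bibitem{Birkhoff} Birkhoff G., Linear transformations with invariant cones, \emph{Amer. Math. Monthly} \textbf{74} (1967), 274--276.

\bibitem{BMRRT} Buan A.B., Marsh R., Reineke M., Reiten I., Todorov G., Tilting theory and cluster combinatorics, \emph{Adv. Math.} \textbf{204} (2006), 572--618.

\bibitem{BN} Burcroff A., Neville S., Eventual sign coherence, arXiv:2605.12865.

\bibitem{CK} Caldero P., Keller B., From triangulated categories to cluster algebras II, \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{39} (2006), 983--1009.

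\bibitem{CaoLi} Cao P., Li F., The enough $g$-pairs property and denominator vectors of cluster algebras, \emph{Math. Ann.} \textbf{377} (2020), 1547--1572, arXiv:1803.05281.

\bibitem{PT} de la Pe\~na J.A., Takane M., Spectral properties of Coxeter transformations and applications, \emph{Arch. Math.} \textbf{55} (1990), 120--134.

\bibitem{Demonet} Demonet L., Mutations of group species with potentials and their representations. Applications to cluster algebras, arXiv:1003.5078.

\bibitem{DWZ} Derksen H., Weyman J., Zelevinsky A., Quivers with potentials and their representations II: applications to cluster algebras, \emph{J. Amer. Math. Soc.} \textbf{23} (2010), 749--790.

\bibitem{FWZ} Fomin S., Williams L., Zelevinsky A., Introduction to cluster algebras. Chapters 1--3, arXiv:1608.05735.

\bibitem{FZ1} Fomin S., Zelevinsky A., Cluster algebras I. Foundations, \emph{J. Amer. Math. Soc.} \textbf{15} (2002), 497--529.

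\bibitem{FZ2} Fomin S., Zelevinsky A., Cluster algebras II. Finite type classification, \emph{Invent. Math.} \textbf{154} (2003), 63--121.

\bibitem{FZ03} Fomin S., Zelevinsky A., Cluster algebras: notes for the CDM-03 conference, in \emph{Current Developments in Mathematics, 2003}, Int. Press, Somerville, 2003, 1--34.

\bibitem{FZ4} Fomin S., Zelevinsky A., Cluster algebras IV. Coefficients, \emph{Compos. Math.} \textbf{143} (2007), 112--164.

\bibitem{FG} Fujiwara S., Gyoda Y., Duality between final-seed and initial-seed mutations in cluster algebras, \emph{SIGMA} \textbf{15} (2019), 040, arXiv:1808.02156.

\bibitem{GHKK} Gross M., Hacking P., Keel S., Kontsevich M., Canonical bases for cluster algebras, \emph{J. Amer. Math. Soc.} \textbf{31} (2018), 497--608.

\bibitem{Muller} Muller G., The existence of a maximal green sequence is not invariant under quiver mutation, \emph{Electron. J. Combin.} \textbf{23} (2016), P2.47.

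\bibitem{NZ} Nakanishi T., Zelevinsky A., On tropical dualities in cluster algebras, \emph{Contemp. Math.} \textbf{565} (2012), 217--226, arXiv:1101.3736.

\bibitem{Qin} Qin F., Applications of the freezing operators on cluster algebras, preprint, 2024.

\bibitem{RSp} Reading N., Speyer D.E., Combinatorial frameworks for cluster algebras, \emph{Int. Math. Res. Not.} (2016), 109--173, arXiv:1111.2652.

\bibitem{RSt} Reading N., Stella S., Initial-seed recursions and dualities for $\bfd$-vectors, \emph{Pacific J. Math.} \textbf{293} (2018), 179--206, arXiv:1409.4723.

\bibitem{Rupel1} Rupel D., On a quantum analog of the Caldero--Chapoton formula, \emph{Int. Math. Res. Not.} (2011), 3207--3236.

\bibitem{Rupel2} Rupel D., Quantum cluster characters for valued quivers, \emph{Trans. Amer. Math. Soc.} \textbf{367} (2015), 7061--7102.

\bibitem{RupelStella} Rupel D., Stella S., Some consequences of categorification, \emph{SIGMA} \textbf{16} (2020), 007, arXiv:1712.08478.

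\end{thebibliography}
\end{document}
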